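\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,url}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpt}{\mathbf{F}^\times_p}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\kpath}{\mathrm{K}}
\newcommand{\st}{\mathrm{ST}}
\newcommand{\KL}{\mathcal{K}\ell}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

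\begin{document}

\title{A short proof of the limit theorem for Kloosterman paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Kowalski and Sawin on the
  limiting distribution of Kloosterman paths. No monodromy group is
  computed, and one fourth moment inequality serves both to construct
  the limiting random Fourier series and to show that the paths converge
  to it. The same argument gives convergence in law in the space of
  continuous functions for the one-parameter family, where only the
  finite distributions were known to converge.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Write $e(z)=e^{2i\pi z}$, and $\bar{x}$ for the
inverse of $x$ modulo $p$. For $a\in\Fp$ and $0\leq j\leq p-1$, put
$$
z_j(a)=\frac{1}{\sqrt{p}}\sum_{1\leq x\leq j}
e\Bigl(\frac{ax+\bar{x}}{p}\Bigr),
$$
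so that $\Kl_p(a)=z_{p-1}(a)$ is the normalized Kloosterman sum. The
\emph{Kloosterman path} $t\mapsto K_p(t,a)$ is the function on $[0,1]$
that takes the value $z_j(a)$ at $t=j/(p-1)$ and is affine between these
points. Choosing $a$ uniformly in $\Fpt$ turns it into a random element
$K_p$ of the space $C([0,1])$ of continuous complex-valued functions.

To describe the limit, let $(\st_h)_{h\in\Zz}$ be independent random
variables with the Sato--Tate law $\frac{1}{2\pi}\sqrt{4-x^2}\,dx$ on
$[-2,2]$, and let $\beta_h(t)=\int_0^te(hu)du$, that is,
$$
\beta_0(t)=t,\qquad \beta_h(t)=\frac{e(ht)-1}{2i\pi h}\quad (h\neq 0).
$$

\begin{theorem}\label{th-main}
  \emph{(1)} Almost surely, the symmetric partial sums of
$$
\kpath(t)=\sum_{h\in\Zz}\st_h\,\beta_h(t)
$$
converge uniformly on $[0,1]$, and their limit is continuous and nowhere
differentiable. In particular, the series also converges in law.
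\par
\emph{(2)} As $p\to+\infty$, the paths $K_p$ converge in law to $\kpath$
in $C([0,1])$. In particular, for any $t_1$, \dots, $t_k$ in $[0,1]$,
the vector $(K_p(t_1),\ldots,K_p(t_k))$ converges in law to
$(\kpath(t_1),\ldots,\kpath(t_k))$.
\end{theorem}

\begin{remark}
  Part (1) and the last sentence of part (2) form the main theorem of
  Kowalski and Sawin~\cite[Th. 1.1]{ks}. They obtained convergence in
  $C([0,1])$ only after averaging over a second
  parameter~\cite[Th. 1.5]{ks}, for want of an estimate for sums of
  length about $\sqrt{p}$. Such an estimate for the one-parameter family
  is still listed as open in~\cite[\S 1.2]{lebreton}, and to our
  knowledge the first sentence of part (2) is new. It requires no
  separate argument here.
\end{remark}

The proof in~\cite{ks} computes all the mixed moments of the values of
the path. It draws on Katz's determination of the monodromy group of the
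Kloosterman sheaf, on the Goursat--Kolchin--Ribet criterion, and on
Kahane's theorems about subgaussian Fourier series. We dispense with all
of these by means of two observations.
\par
(1) The derivative of the path is essentially the Fourier series with
coefficients $\Kl_p(a-h)$. If we square a block of this series and apply
the Cauchy--Schwarz inequality \emph{before} averaging over $a$, then
its supremum is controlled by the quadruples with $h_1+h_2=h_3+h_4$
alone. These are few enough to make the tail of the path small,
uniformly in $p$. The same inequality constructs $\kpath$, and we are
left with finitely many bounded coefficients. No tightness criterion and
no bound for short sums is needed.
\par
(2) The asymptotic independence of these coefficients amounts to the
absence of invariant vectors in a certain tensor product. One unipotent
element and one of its conjugates already have no common fixed vector
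there.
\par
Apart from textbook analysis, we use only Deligne's construction of the
Kloosterman sheaf and the general form of the Riemann Hypothesis for
sheaves on a curve. Both are also used in~\cite{ks}, and neither is a
statement about several shifted sums. The case $t=1$ of the theorem is
already Katz's vertical Sato--Tate law, of which we know no proof that
avoids Deligne's work.

Section~\ref{sec-law} contains all the convergence statements. It uses
an arithmetic lemma, which is proved in Section~\ref{sec-indep}.
Section~\ref{sec-diff} completes the proof with a direct argument for
non-differentiability. Section~\ref{sec-applis} records two
consequences, and Section~\ref{sec-final} discusses variants and the
origin of the ideas that we use.

\subsection*{Notation.}
The supremum norm on $[0,1]$ is written $\|\cdot\|$. The symbols
$\proba$ and $\expect$ stand for probability and expectation; for a
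function of $a$, they refer to the uniform measure on $\Fpt$. Implied
constants are absolute unless we say otherwise.

\section{Proof of convergence in law}\label{sec-law}

We cut the frequencies at the squares. For $j\geq 1$, let $I_j$ be the
set of the $2j+1$ integers $h$ with $j^2\leq h<(j+1)^2$. A
\emph{quadruple of level $j$} is a tuple $(h_1,h_2,h_3,h_4)$, with all
entries in $I_j$ or all in $-I_j$, such that
$$
h_1+h_2=h_3+h_4,\qquad h_1\notin\{h_3,h_4\}.
$$

\begin{proposition}\label{pr-tail}
  Let $(X_h)_{h\in\Zz}$ be random variables with values in $[-2,2]$, not
  necessarily independent. Suppose that there is a constant $C$ such
  that
\begin{equation}\label{eq-hyp}
|\expect(X_{h_1}X_{h_2}X_{h_3}X_{h_4})|\leq C/j
\end{equation}
for all $j\geq 1$ and all quadruples of level $j$. Then, almost surely,
the sums $F_N=\sum_{|h|<N}X_h\beta_h$ converge uniformly to a continuous
function $F$. Moreover
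$$
\expect(\|F-F_N\|)\ll N^{-1/8}
$$
for $N\geq 1$, with an implied constant that depends only on $C$.
\end{proposition}

\begin{proof}
  Let $I=I_j$ or $I=-I_j$, and let $P(t)=\sum_{h\in I}c_he(ht)$, where
  $c_h=X_h/h$. The trigonometric polynomial $P^2$ has real coefficients
  and at most $4j+1$ terms. By the Cauchy--Schwarz inequality,
$$
\|P\|^4\leq (4j+1)\sum_{n}\Bigl(\sum_{h_1+h_2=n}c_{h_1}c_{h_2}\Bigr)^2
=(4j+1)\sum_{h_1+h_2=h_3+h_4}c_{h_1}c_{h_2}c_{h_3}c_{h_4},
$$
where all $h_i$ lie in $I$. The last sum has $O(j^2)$ terms with
$h_1\in\{h_3,h_4\}$, each at most $16j^{-8}$. It has $O(j^3)$ other
terms, each with expectation at most $Cj^{-9}$. Hence
$\expect(\|P\|^4)\ll j^{-5}$, and so $\expect(\|P\|)\ll j^{-5/4}$.

Since $\sum_{h\in I}X_h\beta_h(t)=(P(t)-P(0))/(2i\pi)$, it follows that
$$
\expect(\|F_{(j+1)^2}-F_{j^2}\|)\ll j^{-5/4}.
$$
This is summable. Therefore $F_{j^2}$ almost surely converges uniformly
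to a continuous function $F$, and $\expect(\|F-F_{j^2}\|)\ll j^{-1/4}$.
Finally, if $j^2\leq N<(j+1)^2$, then $F_N-F_{j^2}$ is a sum of $O(j)$
terms of norm $O(j^{-2})$, so that $\|F_N-F_{j^2}\|\ll j^{-1}$.
\end{proof}

In a quadruple of level $j$, the sets $\{h_1,h_2\}$ and $\{h_3,h_4\}$
are disjoint, and we cannot have both $h_1=h_2$ and $h_3=h_4$. Thus some
entry occurs exactly once, and
\begin{equation}\label{eq-zero}
\expect(\st_{h_1}\st_{h_2}\st_{h_3}\st_{h_4})=0.
\end{equation}
So the proposition applies to $X_h=\st_h$. This proves
Theorem~\ref{th-main} (1), except for non-differentiability.

To apply the proposition to the paths, we need the following lemma,
whose proof occupies the next section.

\begin{lemma}\label{lm-indep}
  We have $\Kl_p(a)\in[-2,2]$ for all $a\in\Fp$. If $h_1$, \dots, $h_n$
  are integers, not necessarily distinct, any two of which differ by
  less than $p$, then
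$$
\expect\Bigl(\prod_{i=1}^n\Kl_p(a-h_i)\Bigr)=
\expect\Bigl(\prod_{i=1}^n\st_{h_i}\Bigr)+O(p^{-1/2}),
$$
with an implied constant that depends only on $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-main} \emph{(2)}]
  Let $g$ be the step function on $[0,1]$ defined by
$$
g(u)=\sqrt{p}\,e\Bigl(\frac{ax+\bar{x}}{p}\Bigr)\quad\text{ if }
|pu-x|<\tfrac{1}{2}\text{ with } x\in\{1,\ldots,p-1\},
$$
and $g(u)=0$ elsewhere. Put $L_p(t)=\int_0^tg(u)du$. This function is
$\sqrt{p}$-Lipschitz, takes the value $z_j(a)$ at $(j+\frac12)/p$, and
is affine between these points. Hence $K_p(t)=L_p(t+(\frac12-t)/p)$, and
\begin{equation}\label{eq-close}
\|K_p-L_p\|\leq p^{-1/2}.
\end{equation}
The Fourier coefficients of $g$ are exactly
$$
X_{p,h}=\int_0^1g(u)e(-hu)du=s(h/p)\Kl_p(a-h),\qquad
s(y)=\frac{\sin \pi y}{\pi y},\quad s(0)=1.
$$
The Fourier series of $g$ converges in $L^2$, so we may integrate it
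term by term to get
$$
L_p=\sum_{h\in\Zz}X_{p,h}\beta_h.
$$

We check~(\ref{eq-hyp}) for these coefficients. For a quadruple of level
$j$, the product of the four factors $|s(h_i/p)|$ is at most
$\min(1,p/j^2)\leq \sqrt{p}/j$. If $2j<p$, then Lemma~\ref{lm-indep}
and~(\ref{eq-zero}) give
$$
\expect(X_{p,h_1}X_{p,h_2}X_{p,h_3}X_{p,h_4})\ll
\frac{\sqrt{p}}{j}\cdot\frac{1}{\sqrt{p}}=\frac{1}{j}.
$$
If $2j\geq p$, the left-hand side has modulus at most
$16p/j^2\leq 32/j$. Thus Proposition~\ref{pr-tail} applies to $L_p$,
with a constant $C$ that does not depend on $p$.

It is enough to prove that
$\expect(\varphi(K_p))\to\expect(\varphi(\kpath))$ for every bounded
$1$-Lipschitz function $\varphi\colon C([0,1])\to\Rr$
(see~\cite[Th. 11.3.3]{dudley}). By~(\ref{eq-close}) and our two
applications of Proposition~\ref{pr-tail}, the difference
$\expect(\varphi(K_p))-\expect(\varphi(\kpath))$ equals
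$$
\expect\Bigl(\varphi\Bigl(\sum_{|h|<N}X_{p,h}\beta_h\Bigr)\Bigr)-
\expect\Bigl(\varphi\Bigl(\sum_{|h|<N}\st_h\beta_h\Bigr)\Bigr)
+O(N^{-1/8}+p^{-1/2}).
$$
Fix $N$ and let $p\to+\infty$. Since $s(h/p)\to 1$,
Lemma~\ref{lm-indep} shows that the mixed moments of $(X_{p,h})_{|h|<N}$
tend to those of $(\st_h)_{|h|<N}$. These vectors lie in the cube
$[-2,2]^{2N-1}$, on which every continuous function is a uniform limit
of polynomials, so the difference of the two expectations above tends to
$0$. We conclude by letting $N\to+\infty$.
\end{proof}

\section{Proof of independence}\label{sec-indep}

We first state the results that we quote. Fix a prime $\ell\neq p$ and
an isomorphism $\bar{\mathbf{Q}}_{\ell}\simeq\Cc$. Let
$Y=\mathbf{P}^1-S$, where $S\subset\mathbf{P}^1(\Fp)$ contains $\infty$.
We regard a lisse $\bar{\mathbf{Q}}_{\ell}$-sheaf on $Y$ as a
representation $V$ of $\pi_1(Y)$. This group contains a Frobenius class
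$\Fr_a$ for each $a\in Y(\Fp)$, and its subgroup
$G=\pi_1(Y\times\bar{\mathbf{F}}_p)$ contains an inertia group for each
$s\in S$. The Swan conductor $\Swan_s(V)$ is the sum of the $\dim V$
breaks of $V$ at $s$, and is an integer. An upper bound for the breaks
at $s$ is preserved by tensor products and subquotients
(see~\cite[Ch. 1]{katz}).

\smallskip
(A) \emph{The Kloosterman sheaf} (Deligne~\cite[Th. 7.8]{sga}; see
also~\cite[Th. 4.1.1, \S 11.0]{katz}). There is a lisse sheaf $\KL$ of
rank $2$ on $\mathbf{P}^1-\{0,\infty\}$, pure of weight $0$ and with
trivial determinant, such that $\tr(\Fr_a\mid\KL)=\Kl_p(a)$ for
$a\in\Fpt$. The inertia group at $0$ acts tamely, unipotently and
non-trivially. Both breaks at $\infty$ are $1/2$. (We have twisted
Deligne's sheaf so as to multiply $\Fr_a$ by $-p^{-1/2}$.)

\smallskip
(B) \emph{The Riemann Hypothesis} (Deligne~\cite[Th. 3.3.1]{weilii},
combined with the trace formula and the Euler--Poincar\'e
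formula~\cite[\S 2.3]{katz}). If $V$ is lisse on $Y$ and pure of weight
$0$, and if its dual has no non-zero $G$-invariant vector, then
$$
\Bigl|\sum_{a\in Y(\Fp)}\tr(\Fr_a\mid V)\Bigr|\leq
\Bigl((|S|-2)\dim V+\sum_{s\in S}\Swan_s(V)\Bigr)\sqrt{p}.
$$

\begin{proof}[Proof of Lemma~\ref{lm-indep}]
  For $a\neq 0$, the eigenvalues of $\Fr_a$ on $\KL$ have modulus $1$
  and product $1$, so $\Kl_p(a)\in[-2,2]$. This also holds for
  $\Kl_p(0)=-p^{-1/2}$.

  Let $U_m$ be the polynomial of degree $m$ such that
  $U_m(2\cos\theta)=\sin((m+1)\theta)/\sin\theta$. We claim that if
  $k\geq 1$, if $b_1$, \dots, $b_k\in\Fp$ are distinct, and if $m_1$,
  \dots, $m_k\geq 1$, then
\begin{equation}\label{eq-weyl}
\Bigl|\sum_{a\in\Fp-\{b_1,\ldots,b_k\}}\ \prod_{i=1}^k
U_{m_i}(\Kl_p(a-b_i))\Bigr|\leq k\sqrt{p}\,\prod_{i=1}^k(m_i+1).
\end{equation}
The lemma follows from this. Indeed, summing over $\Fpt$ instead changes
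at most $k+1$ bounded terms. On the Sato--Tate side we have, for
$m\geq 1$,
$$
\expect(U_m(\st_h))=\frac{2}{\pi}\int_0^{\pi}
\sin((m+1)\theta)\sin\theta\,d\theta=0.
$$
Now the distinct integers among the $h_i$ remain distinct modulo $p$,
and any monomial in the corresponding variables is a linear combination
of the constant $1$ and of products as in~(\ref{eq-weyl}). For each of
these the two expectations differ by $O(p^{-1/2})$, with a constant
depending only on $n$.

To prove~(\ref{eq-weyl}), take $S=\{b_1,\ldots,b_k,\infty\}$, and let
$V_i$ be the pullback of $\KL$ to $Y$ by $a\mapsto a-b_i$. The summand
is the trace of $\Fr_a$ on
$$
V=\Sym^{m_1}(V_1)\otimes W,\qquad W=\bigotimes_{i\geq 2}\Sym^{m_i}(V_i).
$$
This sheaf has rank $\prod(m_i+1)$, is pure of weight $0$, is tame at
each $b_i$, and has breaks at most $1/2$ at $\infty$. It is self-dual,
because each $V_i$ has rank $2$ and trivial determinant. By~(B), it
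remains to show that $V^G=0$.

Choose $\gamma$ in the inertia group at $b_1$ that acts on $V_1$ as a
non-trivial unipotent. It acts trivially on $W$, since $V_2$, \dots,
$V_k$ are unramified at $b_1$. Let $v$ span the line in $V_1$ fixed by
$\gamma$. This line is not $G$-stable, as it would otherwise have Swan
conductor $1/2$ at $\infty$. So there is $\delta\in G$ such that $v$ and
$w=\delta v$ form a basis of $V_1$, and then $\gamma w=w+cv$ with
$c\neq 0$.

An element of $\Sym^{m_1}(V_1)$ is a form $Q(v,w)$ of degree $m_1$. If
$\gamma$ fixes it, then the polynomial $Q(1,\cdot)$ has period $c$ and
is constant, so $Q$ is a multiple of $v^{m_1}$. Hence
$V^G\subset v^{m_1}\otimes W$. Applying $\delta$, we get
$V^G\subset w^{m_1}\otimes W$ as well. Since $m_1\geq 1$, these two
subspaces meet only in $0$.
\end{proof}

\section{Proof of non-differentiability}\label{sec-diff}

By Section~\ref{sec-law}, the function $f(t)=2i\pi(\kpath(t)-t\,\st_0)$
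almost surely extends to a continuous $1$-periodic function on $\Rr$,
with $f(-t)=\overline{f(t)}$ and with $h$-th Fourier coefficient
$\st_h/h$ for $h\neq 0$. We will see that a point of differentiability
forces many independent pieces of this Fourier series to be small at the
same place.

Let $N\geq 2$ and $R=\lfloor N^{1/4}\rfloor$. The Fej\'er kernel
$\Phi_N(u)=\sum_{|n|<N}(1-|n|/N)e(nu)$ satisfies
$0\leq\Phi_N(u)\leq\min(N,N^{-1}u^{-2})$ for $|u|\leq 1/2$. For
$1\leq r\leq R$, put
$$
Z_r(t)=\int_{-1/2}^{1/2}f(t+u)\Phi_N(u)e(-2rNu)du
=\sum_{|h-2rN|<N}\Bigl(1-\frac{|h-2rN|}{N}\Bigr)\frac{e(ht)}{h}\st_h.
$$
For fixed $t$, these $R$ random variables are independent, because the
ranges of $h$ are disjoint. The variance
$\sigma_r^2=\expect(|Z_r(t)|^2)$ does not depend on $t$, and
\begin{equation}\label{eq-var}
\sigma_r^2\gg N(RN)^{-2}\geq N^{-3/2}.
\end{equation}
The $\st_h$ are centered, with $\expect(\st_h^2)=1$ and
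$\expect(\st_h^4)=2$, so expanding the fourth power gives
$\expect(|Z_r(t)|^4)\leq 3\sigma_r^4$. If $B$ is the event
$|Z_r(t)|^2>\sigma_r^2/2$, then
$$
\sigma_r^2/2\leq\expect(|Z_r(t)|^2\mathbf{1}_B)\leq
(3\sigma_r^4\,\proba(B))^{1/2},
$$
whence $\proba(B)\geq 1/12$. Let $E_N$ be the event that, for some
$t\in\{1/N,2/N,\ldots,1\}$, we have $|Z_r(t)|^2\leq\sigma_r^2/2$ for
all $r\leq R$. Then
$$
\proba(E_N)\leq N(11/12)^R\longrightarrow 0.
$$
So the event that $E_N$ holds for all large $N$ has probability zero.

Suppose that $\kpath$ is differentiable at some $t_0\in[0,1]$. Since $f$
is bounded, there is a number $A$ such that $|f(t_0+u)-f(t_0)|\leq A|u|$
for all $u\in\Rr$. (At an endpoint a one-sided derivative is enough,
because $f(-u)=\overline{f(u)}$.) Choose $t\in\{1/N,\ldots,1\}$ with
$|t-t_0|\leq 1/N$. Subtracting the constant $f(t_0)$ from $f$ does not
change $Z_r(t)$, so
$$
|Z_r(t)|\leq A\int_{-1/2}^{1/2}\Bigl(|u|+\frac{1}{N}\Bigr)\Phi_N(u)du
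\ll\frac{A\log N}{N}
$$
for all $r\leq R$. By~(\ref{eq-var}), $E_N$ then holds for all large
$N$. Hence $\kpath$ is almost surely nowhere differentiable, and the
proof of Theorem~\ref{th-main} is complete.\qed

\section{Applications}\label{sec-applis}

The first statement below was predicted in~\cite[\S 4]{ks}. The second
shows that a bound for short sums, which is an input in earlier work,
comes out of the present argument.

\begin{proposition}
  \emph{(1)} As $p\to+\infty$, the random variable
  $a\mapsto\max_j|z_j(a)|$ on $\Fpt$ converges in law to $\|\kpath\|$.
\par
\emph{(2)} For $1\leq H\leq p$, we have
$$
\frac{1}{p-1}\sum_{a\in\Fpt}\ \max_{|j-k|\leq H}|z_j(a)-z_k(a)|
\ll\Bigl(\frac{H}{p}\Bigr)^{1/9}.
$$
\end{proposition}

\begin{proof}
  For (1), note that $\max_j|z_j(a)|=\|K_p\|$ and that the norm is
  continuous. For (2), let $F_N=\sum_{|h|<N}X_{p,h}\beta_h$, which is
  $4N$-Lipschitz. Since $z_j(a)=L_p((j+\frac12)/p)$, the maximum is at
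  most $2\|L_p-F_N\|+4NH/p$. We apply Proposition~\ref{pr-tail} with
  $N=\lceil(p/H)^{8/9}\rceil$.
\end{proof}

Taking $H=p^{11/20}$ verifies Assumption (Tightness) of
Lebreton~\cite{lebreton} for the one-parameter family, with $\alpha=1$
and $\delta=1/20$ in the notation used there.

\section{Final remarks}\label{sec-final}

\subsection{Variants}

If $ax+\bar{x}$ is replaced by $ax+b\bar{x}$ with $b\in\Fpt$, the
coefficients $X_{p,h}$ become $s(h/p)\Kl_p(ab-bh)$.
As~(\ref{eq-weyl}) is uniform in the shifts, the proof of
Theorem~\ref{th-main} (2) works uniformly in $b$. Averaging over $b$
recovers the two-parameter theorem~\cite[Th. 1.5]{ks}.

Section~\ref{sec-law} uses nothing about the summands beyond their
boundedness and Lemma~\ref{lm-indep}. It therefore also removes the need
for Weyl differencing in the case of Birch sums~\cite[Th. 1.3]{ks}. The
shortcut of Section~\ref{sec-indep} is not available for those sums,
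whose sheaf has no finite singularity, and the analogue of
Lemma~\ref{lm-indep} must then be taken from~\cite[\S 2]{ks}.

\subsection{Similar works}

(1) Lemma~\ref{lm-indep} is not new. The estimate~(\ref{eq-weyl}) is
essentially due to Katz~\cite{katz} for $k=1$, and to Fouvry, Michel,
Rivat and S\'ark\"ozy~\cite[Lemma 2.1]{fmrs} in general. The treatments
in~\cite{fgkm,fkm,ks} identify the full monodromy group through the
Goursat--Kolchin--Ribet criterion. Our shortcut combines two familiar
ideas, and may be known to specialists: the unipotent inertia at $0$ is
central to Katz's computation, and Kowalski and Sawin tell the shifted
sheaves apart by their singular points.

(2) Working with the Fourier coefficients of the path, in place of its
values, is the point of view of Kowalski's book~\cite[Ch. 6]{book},
which treats the two-parameter family with the help of Kolmogorov's
tightness criterion. The Fourier coefficients of polygonal paths are
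computed in~\cite[\S 5]{support}.

(3) Bounding a block of a random Fourier series through the coefficients
of its square is a classical device from Wiener's construction of
Brownian motion (see~\cite[\S 1.5]{ito-mckean}). For the independent
variables $\st_h$, a sharper tail bound than ours is given by
Kyselov~\cite[\S 4]{kyselov}. Moments of the supremum of the tail were
estimated for character sums by Montgomery and Vaughan~\cite{mv} and by
Bober, Goldmakher, Granville and Koukoulopoulos~\cite{bggk}, and for
trace functions by Lamzouri~\cite{lamzouri} and by Autissier, Bonolis
and Lamzouri~\cite{abl}. In~\cite[\S 2]{abl}, the supremum is taken over
a finite set of points, and the error $p^{-1/2}$ is multiplied by the
size of that set. This is why short sums are needed there, and it is the
loss that Proposition~\ref{pr-tail} avoids.

(4) Section~\ref{sec-diff} follows the scheme of Dvoretzky, Erd\H{o}s
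and Kakutani~\cite{dek} for Brownian motion, with disjoint ranges of
frequencies in place of disjoint intervals of time. The lower bound for
$\proba(B)$ is the Paley--Zygmund inequality, and testing local
regularity against a modulated kernel is standard for lacunary and
random series (see~\cite{kahane}).

\end{document}
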